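\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\Cov}{\operatorname{Cov}}

\title{Exact linear prediction beyond Gaussians:\\ converses to the theorems of Kolmogorov, Wiener and Kalman}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
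\maketitle

\begin{abstract}
The Wiener--Kolmogorov predictor of a linear process with i.i.d.\ noise equals the conditional mean if the noise is Gaussian or the filter has minimum phase. Rosenblatt studied whether these are the only cases, and confirmed it for ARMA models under conditions on higher moments. We settle the problem for every square-summable filter, assuming only finite variance: apart from perfectly predictable processes, there is no other case. For vector processes, exactness forces the all-pass part of the filter to be a Laurent polynomial unless the noise has a Gaussian projection. When the sources are independent, we find all exact cases. If the noise is merely integrable, we show for a class of filters containing all ARMA models that exactly one further family appears, driven by semistable noise. We also prove converses for the Wiener smoother and the Kalman filter. In particular, a nondegenerate observable model with i.i.d.\ noise and state dimension $n$ is Gaussian as soon as its Kalman estimate equals the conditional mean at one time $T\ge 2n$.
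\end{abstract}

\noindent\textbf{Keywords.} Linear prediction; non-minimum phase; martingale differences; Kalman filter; non-Gaussian setting; semistable laws.

\smallskip
\noindent\textbf{AMS subject classifications.} 60G25, 62M20, 62E10, 93E11

\section{Introduction}
Forecasting a time series from its past is a conditioning problem. Let $(\xi_t)_{t\in\Z}$ be i.i.d.\ centered random vectors in $\R^n$, and consider the linear process
\begin{equation}\label{eq:process}
X_t=\sum_{k\in\Z}a_k\xi_{t-k},\qquad a(z)=\sum_{k\in\Z}a_kz^k,\qquad a_k\in\R^{n\times n}.
\end{equation}
Write $\cF_t=\sigma(X_s:s\le t)$, and let $\cH_t$ be the closed linear span of the coordinates of $X_s$, $s\le t$. The best forecast of $X_1$ in mean square is $\E[X_1\mid\cF_0]$. The forecast used in practice is the orthogonal projection of $X_1$ onto $\cH_0$, which depends only on covariances.

\begin{definition}\label{def:exact}
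Linear prediction is \emph{exact} for $X$ if the coordinates of $\E[X_1\mid\cF_0]$ belong to $\cH_0$.
\end{definition}

For a regular process with finite variance, exactness says that the Wold innovations are martingale differences. This is a standing assumption in much of the statistical theory of linear systems \cite{HD}.

\subsection{The converse problem}
Two sufficient conditions are classical. The first is that the noise is Gaussian. The second, for $n=1$, is that $a$ has \emph{minimum phase}, meaning that $a(z)=z^lo(z)$ with $l\in\Z$ and $o$ an outer function in the Hardy space $H^2$. For an ARMA model this means that $a$ has no zero or pole in $0<|z|<1$. The converse problem is the following.

\begin{quote}
\emph{If the noise is not Gaussian and the filter does not have minimum phase, must the best predictor be nonlinear?}
\end{quote}

Nonlinear prediction of moving averages was studied by Kanter \cite{Kanter} and by Shepp, Slepian and Wyner \cite{SSW}. Rosenblatt \cite{R95}, \cite[Chapter 5]{R00} answered the question affirmatively for autoregressive and ARMA sequences, under auxiliary assumptions that include finite moments beyond the second. Cambanis and Fakhre-Zakeri treated autoregressions read backward in time, both with finite variance \cite{CF96} and with heavy tails \cite{CF95}. In the heavy-tailed case they found first-order models with a linear predictor, and Fries and Zako\"{\i}an \cite{FZ} extended these examples to stable autoregressions with one noncausal root. Chen, Choi and Escanciano \cite{CCE} proved a vector ARMA version for independent sources under conditions on higher cumulants, and built a test of invertibility on it.

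All these results concern rational filters, and those that allow general root configurations need higher moments. To our knowledge the problem has remained open under the natural assumption of finite variance, even for ARMA models.

A related theorem of Cheng \cite{Cheng} says that the representation \eqref{eq:process} of a scalar non-Gaussian process with finite variance and a.e.\ positive spectral density is unique up to shift and scale. It identifies when the innovations are \emph{independent}, and it belongs to the circle of the Darmois--Skitovich theorem \cite{KLR,Forre}. Exactness is a weaker hypothesis, since it constrains only one conditional mean. Example~\ref{ex:match} shows that the two properties differ for vector processes.

The same converse question can be asked of the Wiener smoother and of the Kalman filter \cite{Kalman}. For static linear models it is part of the classical theory of linear regression \cite{KLR,GD,AVR}, and non-Gaussian solutions exist there. We are not aware of a converse for the general multivariate filter.

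\subsection{Summary of main results}
Theorem~\ref{thm:scalar} answers the converse problem for all scalar linear processes with finite variance. It follows from a vector statement, Theorem~\ref{thm:vector}, which needs no independence between the coordinates of the noise. When these coordinates are independent, Theorem~\ref{thm:sources} gives a necessary and sufficient condition, and Corollary~\ref{cor:wiener} gives one for the Wiener smoother.

Section~\ref{sec:beyond} goes beyond this setting in two directions. Theorem~\ref{thm:heavy} assumes only a finite mean and finds all exact cases for a class of filters that includes every ARMA model. Theorem~\ref{thm:kalman} is a converse to the optimality of the Kalman filter, and its hypothesis concerns a single instant. Table~\ref{tab} collects the answers.

\begin{table}[htbp]
\centering
\small
\begin{tabular}{lll}
\toprule
Estimator & Setting & Non-Gaussian exact cases\\
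\midrule
Scalar predictor & finite variance, any filter & minimum phase, or deterministic\\
Vector predictor & finite variance, independent sources & disjoint matched blocks\\
Wiener smoother & finite variance & proportional filters, matched laws\\
Scalar predictor & finite mean, filters \eqref{eq:WH} & minimum phase, or one semistable family\\
Kalman filter & nondegenerate model, i.i.d.\ noise & none\\
\bottomrule
\end{tabular}
\caption{When the linear estimate equals the conditional mean.}
\label{tab}
\end{table}

\subsection{A comment on the method}
Our treatment of the Kalman filter draws on the work of Jorgensen and Marzouk \cite{JM} on a single ensemble Kalman update. They observe that this update reproduces the posterior law exactly when the residual $Z=X-KY$ is independent of the data $Y$. They then turn exactness of an affine map into an equation in law, $Z\stackrel d=AZ+U$, and split this equation along the spectrum of $A$. Contracting directions force a self-similar decomposition, unimodular directions force a symmetry, and outside these exceptions the update is rigid.

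They do not consider optimality of the conditional mean, or estimation over many time steps. Parts of their scheme have analogues in these problems. For the Kalman filter, the linear recursion for the residual converts exactness of the \emph{mean} at one time into their independence condition at earlier times, near frequency zero (Lemma~\ref{lem:upgrade}). For heavy tails, the problem reduces to the scalar equation $Y\stackrel d=\rho Y+\xi$. For independent sources, the proof separates contracting from unimodular ratios, and the exceptions express a matching between two or more sources.

The new difficulty is that the past is infinite-dimensional. With finite variance we use a compact operator, built from the Hessian of the log-characteristic function, whose eigenvectors with nonzero eigenvalue have finite support. With infinite variance we use the Fredholm alternative. Differentiating log-characteristic functions twice is a known way to avoid higher moments \cite{Cheng,Theis}. The disjoint blocks in Theorem~\ref{thm:sources} parallel Ando's description of contractive projections in $L^p$ \cite{Ando}; see \cite{CHW} for related work on stable sequences.

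\subsection{Notation}
The unit circle is $\T$, and $B$ is the backward shift, so that \eqref{eq:process} reads $X=a(B)\xi$. All filters have real coefficients. Closed spans are taken in $L^2$, except in Theorem~\ref{thm:heavy} and its proof, where they are taken in $L^1$. We identify $\sigma$-fields that agree up to null sets. A log-characteristic function is the continuous logarithm near the origin that vanishes at the origin. Gaussian laws may be degenerate. The coordinates $\xi^1,\dots,\xi^n$ of the noise are called \emph{sources}.

\section{Characterizing exact linear prediction}\label{sec:main}
In this section $\Cov(\xi_0)=I_n$ and $\sum_k\|a_k\|^2<\infty$. We begin with the solution of the converse problem. All proofs are in the appendix.

\begin{theorem}\label{thm:scalar}
Let $n=1$. Linear prediction is exact for $X$ if and only if at least one of the following holds:
\begin{enumerate}
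\item[(i)] $\xi_0$ is Gaussian;
\item[(ii)] $\int_\T\log|a|=-\infty$;
\item[(iii)] $a$ has minimum phase.
\end{enumerate}
\end{theorem}

In case (ii), the Szeg\H{o}--Kolmogorov theorem gives $X_1\in\cH_0$, so there is no prediction error at all.

For general $n$ we call $X$ \emph{regular} if $\int_\T\log|\det a|>-\infty$. By the theorem of Wiener and Masani \cite{WM}, a regular process has a Wold representation $X=o(B)\eta$ with the following properties. The coordinates of the $\eta_t$ are orthonormal, and those with time index at most $t$ span $\cH_t$. The entries of $o$ lie in $H^2$, and $\det o$ is outer.

The innovations are themselves a linear process, $\eta=\Theta(B)\xi$, and
\[
a=o\,\Theta,\qquad \Theta(z)=\sum_{k\in\Z}\Theta_kz^k\ \text{ is unitary for a.e.\ }z\in\T.
\]
We call $\Theta$ the \emph{all-pass factor}. It is the part of the filter that covariances cannot detect.

\begin{theorem}\label{thm:vector}
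Let $X$ be regular and suppose that linear prediction is exact. Then $\Theta_k\xi_0$ is a Gaussian vector for all but finitely many $k$. In particular, if $y\cdot\xi_0$ is non-Gaussian for every $y\ne0$, then $\Theta$ is a Laurent polynomial.
\end{theorem}

\begin{corollary}\label{cor:varma}
Let $a$ be rational with no pole on $\T$ and $\det a\not\equiv0$. Assume that $y\cdot\xi_0$ is non-Gaussian for every $y\ne0$. If $a$ has a pole, or $\det a$ has a zero, in $0<|z|<1$, then the best predictor is nonlinear.
\end{corollary}

The corollary makes no assumption on higher cumulants, on the multiplicity of the roots, or on independence of the sources.

Now assume that the sources are independent. A \emph{site} is a pair $\alpha=(k,i)\in\Z\times\{1,\dots,n\}$, and we write $\xi_\alpha=\xi^i_{-k}$. A site is Gaussian if its source is Gaussian.

\begin{definition}\label{def:block}
Let $\Gamma$ be a set of non-Gaussian sites with at most one site from each source. A \emph{matched block} with support $\Gamma$ is a random variable $M=\sum_{\alpha\in\Gamma}\mu_\alpha\xi_\alpha$, with all $\mu_\alpha\ne0$ and $\sum\mu_\alpha^2=1$, such that
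\[
\E[\xi_\alpha\mid M]=\mu_\alpha M\qquad(\alpha\in\Gamma).
\]
\end{definition}

\begin{theorem}\label{thm:sources}
Let $X$ be regular, with independent sources. Linear prediction is exact if and only if $\cH_0$ is the orthogonal sum of
\begin{enumerate}
\item[(i)] a closed subspace of the span of the Gaussian sites, and
\item[(ii)] lines spanned by matched blocks with pairwise disjoint supports.
\end{enumerate}
\end{theorem}

\begin{remark}
A single non-Gaussian site is always a matched block. Larger blocks are exceptional. Let $\psi_i$ and $\psi_M$ be the log-characteristic functions of $\xi^i_0$ and $M$. For $\alpha=(k,i)\in\Gamma$, the definition gives $\psi_i'(\mu_\alpha s)=\mu_\alpha\psi_M'(s)$, and hence $\psi_i(\mu_\alpha s)=\mu_\alpha^2\psi_M(s)$, near $0$. A block with two sites therefore requires
\[
\psi_i(cs)=c^2\psi_j(s)\quad\text{near }0,\qquad\text{for some }i\ne j\text{ and }c\ne0.
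\]
This is the matching condition of static estimation \cite{KLR,AVR}. If no two non-Gaussian sources satisfy it, exactness means that each non-Gaussian noise variable either belongs to $\cH_0$ or is independent of $\cF_0$.
\end{remark}

The same argument applies to the extraction of a signal from noise.

\begin{corollary}\label{cor:wiener}
Let $\xi^1,\xi^2$ be independent sources, and let $a,b\in L^2(\T)$ be scalar filters that are nonzero a.e. Put $S=a(B)\xi^1$ and $Y=S+b(B)\xi^2$. Then $\E[S_0\mid Y_t,\,t\in\Z]$ lies in the closed span of the $Y_t$ if and only if one of the following holds:
\begin{enumerate}
\item[(i)] both sources are Gaussian;
\item[(ii)] $a=cz^lb$ for some real $c\neq0$ and $l\in\Z$, and $(c\xi^1_{-l}+\xi^2_0)/\sqrt{1+c^2}$ is a matched block.
\end{enumerate}
\end{corollary}

\section{Beyond the Wiener--Kolmogorov setting}\label{sec:beyond}
\subsection{Noise with a finite mean}
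Definition~\ref{def:exact} makes sense for integrable noise if $\cH_0$ is closed in $L^1$. Let $n=1$, $\E\xi_0=0$ and $0<\E|\xi_0|<\infty$. We consider filters $a=p\,\tilde a$. Here $p$ is a nonzero real polynomial, possibly constant, with all its zeros on $\T$, and $\tilde a$ has absolutely summable coefficients and no zero on $\T$. Every ARMA filter with no pole on $\T$ has this form.

Let $l$ be the winding number of $\tilde a$. By the Wiener--L\'evy theorem, $z^{-l}\tilde a$ has a logarithm with absolutely summable coefficients. Splitting this logarithm gives the Wiener--Hopf factorization
\begin{equation}\label{eq:WH}
a(z)=z^l\,p(z)\,a_+(z)\,a_-(z).
\end{equation}
The functions $a_+$ and $1/a_+$ are absolutely convergent real power series in $z$. The functions $a_-$ and $1/a_-$ are such series in $z^{-1}$, with constant term $1$. Minimum phase corresponds to $a_-=1$.

\begin{definition}
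Let $0<|\rho|<1$. A random variable is \emph{$\rho$-semistable} if its characteristic function is $e^\psi$, where $\psi$ is continuous on $\R$, $\psi(0)=0$, and $\psi(\rho s)=\gamma\psi(s)$ for some $\gamma\in(0,1)$ and all $s$.
\end{definition}

\begin{theorem}\label{thm:heavy}
Under these assumptions, linear prediction is exact if and only if at least one of the following holds:
\begin{enumerate}
\item[(i)] $\xi_0$ is Gaussian;
\item[(ii)] $a_-=1$;
\item[(iii)] $a_-(z)=(1-\rho z^{-m})^{-1}$ for an integer $m\ge1$ and $0<|\rho|<1$, and $\xi_0$ is $\rho$-semistable.
\end{enumerate}
\end{theorem}

The examples of \cite{CF95,FZ} with a finite mean belong to case (iii) with $m=1$. The theorem shows that this mechanism, at an arbitrary lag $m$, is the only one. For instance, a non-invertible moving average never has a linear best predictor unless it is Gaussian, however heavy the tails of its integrable noise.

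\subsection{The Kalman filter}
Consider the state-space model
\begin{equation}\label{eq:ss}
x_{t+1}=Ax_t+w_t,\qquad y_t=Cx_t+v_t,\qquad t\ge0,
\end{equation}
with $x_t\in\R^n$. The vectors $x_0,w_0,v_0,w_1,v_1,\dots$ are independent, centered and square integrable. We call the model \emph{nondegenerate} if:
\begin{itemize}
\item $A$ is invertible and $C$ has full row rank;
\item $\Cov(x_0)$ and all $\Cov(v_t)$ are positive definite;
\item for some $\nu\le n$, the map $x\mapsto(Cx,CAx,\dots,CA^{\nu-1}x)$ is injective.
\end{itemize}
The last condition is observability. The Kalman estimate $\hat x_T$ is the best linear estimate of $x_T$ from $y_0,\dots,y_T$ \cite{Kalman}.

\begin{theorem}\label{thm:kalman}
Let \eqref{eq:ss} be nondegenerate, and suppose that
\[
\hat x_T=\E[x_T\mid y_0,\dots,y_T]\qquad\text{for one }T\ge2\nu.
\]
Then $x_0$, $v_0,\dots,v_{T-\nu}$ and $w_0,\dots,w_{T-2\nu}$ are Gaussian. In particular, if each of the two noise sequences is identically distributed, the whole model is Gaussian.
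\end{theorem}

\begin{remark}
The theorem also covers a filter that has been running since time $-\infty$. Let $e_0$ be its prediction error at time $0$, and assume that $\Cov(e_0)$ is positive definite. The model started from $e_0$ has the same errors and innovations from time $0$ on, and it inherits exactness by the tower property.
\end{remark}

\section{Examples}
\subsection{Processes with a nonlinear best predictor}
\begin{example}
For $X_t=\xi_t-2\xi_{t-1}$ we have $a_-=1-\frac12z^{-1}$. By Theorem~\ref{thm:heavy}, the best predictor is nonlinear for every centered integrable non-Gaussian noise.
\end{example}

\begin{example}
Let $a(z)=(1-z^{-1})^{-d}$ with $0<d<1/2$. This is fractionally integrated noise read backward in time. Its all-pass factor is $\Theta(e^{i\theta})=e^{id(\theta-\pi)}$ for $0<\theta<2\pi$, which is not a monomial. By Theorem~\ref{thm:scalar}, the best predictor is nonlinear for every non-Gaussian noise with finite variance.
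\end{example}

\subsection{The exceptional cases}
\begin{example}\label{ex:match}
Let $\xi^1,\xi^2$ be independent sources with the same non-Gaussian law, and put
\[
X^1_t=\frac{\xi^1_t+\xi^2_t}{\sqrt2},\qquad X^2_t=\frac{\xi^1_{t-1}-\xi^2_{t-1}}{\sqrt2}.
\]
Then $\cF_0$ is generated by $\xi^1_0+\xi^2_0$ and the $\xi_t$ with $t\le-1$. Exchanging $\xi^1_0$ and $\xi^2_0$ shows that $\E[X_1\mid\cF_0]=0$, so linear prediction is exact. The process is its own innovation sequence, and by the Darmois--Skitovich theorem it is not i.i.d. Thus the Laurent polynomial in Theorem~\ref{thm:vector} need not consist of separate delays of the sources.
\end{example}

\begin{example}
Let $\xi_0$ be symmetric $\alpha$-stable with $1<\alpha<2$, and let $Y_t=\rho Y_{t+m}+\xi_t$ with $0<|\rho|<1$. The proof of Theorem~\ref{thm:heavy} gives
\[
\E[Y_1\mid Y_0,Y_{-1},\dots]=\rho^{-1}|\rho|^\alpha\,Y_{1-m}.
\]
Hence finite variance in Theorem~\ref{thm:scalar} cannot be replaced by any lower moment.
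\end{example}

\begin{example}
In \eqref{eq:ss}, take $n=1$, $A=0$ and $C=1$, and give $x_0$, $w_t$ and $v_t$ one common law. The conditional mean of $x_T$ is then $y_T/2$, whatever that law is. So the invertibility of $A$ cannot simply be dropped from Theorem~\ref{thm:kalman}.
\end{example}

\section{Discussion}
For scalar linear processes with finite variance, and for ARMA processes with a finite mean, the converse problem is now completely answered. Apart from perfect predictability, exactness has four causes in all the settings treated here: Gaussianity, direct recovery of the noise, matching between sources, and semistability. The last two play the roles that the cyclic and decomposable classes play in \cite{JM}.

Some extensions are not proved here. For dependent sources, Theorem~\ref{thm:vector} gives a necessary condition only. Theorem~\ref{thm:heavy} does not cover long memory. Models with more sources than observed channels are treated only in Corollary~\ref{cor:wiener} and Theorem~\ref{thm:kalman}. Finally, the results are qualitative. It would be useful to bound the gain from nonlinear prediction from below in terms of the distance to the exact cases.

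\appendix
\section{Proofs}
We use two standard facts \cite{KLR}.
\begin{enumerate}
\item[(F1)] If the log-characteristic function of a random vector is a quadratic form near $0$, then the vector is Gaussian.
\item[(F2)] (Cram\'er's theorem.) If a finite sum of independent random vectors is Gaussian, then so is each summand.
\end{enumerate}

\subsection{Finite variance}
Let $\ell^2=\ell^2(\Z;\R^n)$. The map $u\mapsto\xi(u)=\sum_ku_k\cdot\xi_{-k}$ is an isometry from $\ell^2$ onto the closed span of the noise. The backward shift corresponds to $(zu)_k=u_{k-1}$.

For a closed subspace $\cM\subset\ell^2$, let $\cF(\cM)$ be the $\sigma$-field generated by $\xi(\cM)$. We call $\cM$ \emph{exact} if
\[
\E[\xi(v)\mid\cF(\cM)]=0\qquad\text{for all }v\perp\cM.
\]
Equivalently, $\E[\xi(v)\mid\cF(\cM)]\in\xi(\cM)$ for all $v\in\ell^2$. In that case the conditional expectation is $\xi(Pv)$, where $P$ is the orthogonal projection onto $\cM$.

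\begin{lemma}\label{lem:reduce}
Let $X$ be regular, and define $\cM_t$ by $\xi(\cM_t)=\cH_t$. Linear prediction is exact if and only if $\cM_0$ is exact. In that case every $\cM_t$ is exact.
\end{lemma}

\begin{proof}
The linear prediction error is $o(0)\eta_1$, and $o(0)$ is invertible. So linear prediction is exact if and only if $\E[\eta_1\mid\cF_0]=0$. By stationarity and the tower property, this is equivalent to $\E[\eta_s\mid\cF_t]=0$ for all $s>t$.

Since $\Theta$ is unitary, the coordinates of all the $\eta_s$ form an orthonormal basis of $\xi(\ell^2)$. Those with $s>t$ therefore span $\xi(\cM_t^\perp)$, and the claim follows.
\end{proof}

Let $\psi$ be the log-characteristic function of $\xi_0$. It is $C^2$ on a closed ball of some radius $\delta>0$, with $\nabla\psi(0)=0$. Put
\[
H(x)=\nabla^2\psi(x)+I_n.
\]
This complex symmetric matrix is continuous in $x$, and $H(0)=0$. For $\|u\|<\delta$, define the block-diagonal operator $D_u$ by
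\[
(D_uw)_k=H(u_k)w_k.
\]
Its real and imaginary parts are bounded symmetric operators on $\ell^2$. Their blocks tend to $0$ as $|k|\to\infty$, because $u_k\to0$.

\begin{lemma}\label{lem:hess}
Let $\cM$ be exact, and let $u\in\cM$ with $\|u\|<\delta$. Then $\operatorname{Re}D_u$ and $\operatorname{Im}D_u$ commute with the orthogonal projection onto $\cM$.
\end{lemma}

\begin{proof}
On the ball we have $|\psi(x)|\le c|x|^2$ and $|\nabla\psi(x)|\le c|x|$. Hence $\E e^{i\xi(u)}=\exp\sum_k\psi(u_k)\ne0$. By independence,
\[
i\,\E\bigl[\xi(v)e^{i\xi(u)}\bigr]=\E\bigl[e^{i\xi(u)}\bigr]\sum_kv_k\cdot\nabla\psi(u_k)
\]
for finitely supported $v$. Both sides are continuous in $v$, so this holds for all $v\in\ell^2$. For $v\perp\cM$ the left side vanishes. Thus
\[
\sum_kv_k\cdot\nabla\psi(u_k)=0\qquad(v\perp\cM,\ u\in\cM,\ \|u\|<\delta).
\]
Differentiate in $u$ along a direction $w\in\cM$. The difference quotients are dominated by a constant times $|v_k||w_k|$, so we obtain $\sum_kv_k\cdot\nabla^2\psi(u_k)w_k=0$. Adding $\langle v,w\rangle=0$ gives $\langle v,D_uw\rangle=0$.

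The real and imaginary parts of $D_u$ therefore leave $\cM$ invariant. Being symmetric, they also leave $\cM^\perp$ invariant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vector}]
Let $W=\cM_1\ominus\cM_0$. This $n$-dimensional space corresponds to $\eta_1$, so it consists of the sequences
\[
w_k=\Theta_{k+1}^\top c,\qquad c\in\R^n.
\]
Let $\mathcal D$ be the set of real and imaginary parts of the operators $D_u$ with $u\in\cM_0$ and $\|u\|<\delta$. Such a $u$ also lies in $\cM_1$. By Lemmas~\ref{lem:reduce} and~\ref{lem:hess}, every $D\in\mathcal D$ leaves $W$ invariant. Since these operators are symmetric,
\[
W=W'\oplus W'',\qquad W'=\sum_{D\in\mathcal D}D(W),\qquad W''=\{w\in W:Dw=0\text{ for all }D\in\mathcal D\}.
\]

\emph{The space $W'$ has finite support.} Each $D(W)$ is spanned by eigenvectors of $D$ with nonzero eigenvalues. If $Dw=\lambda w$ with $\lambda\ne0$, then $|\lambda||w_k|\le\|H(u_k)\|\,|w_k|$. Since $H(u_k)\to0$, we get $w_k=0$ for large $|k|$. As $W'$ is finite-dimensional, there is $k_0$ such that all its elements vanish for $|k|\ge k_0$.

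\emph{The remaining coefficients are Gaussian directions.} Put $V_k=\{u_k:u\in\cM_0\}\subset\R^n$. From $z\cM_0\subset\cM_0$ we get $V_k\subset V_{k+1}$. A monotone chain of subspaces of $\R^n$ is eventually constant in both directions. After increasing $k_0$, we therefore have $V_k=V_{k+1}$ for $|k|\ge k_0$.

Fix such a $k$ and a vector $c\in\R^n$. Let $w=w'+w''$ be the corresponding element of $W'\oplus W''$, and put
\[
y=\Theta_{k+1}^\top c=w_k=w''_k.
\]
Since $zw\in\cM_0$, we have $y\in V_{k+1}=V_k$. Choose $u\in\cM_0$ with $u_k=y$. For small $s$ we have $D_{su}w''=0$, and the $k$th block of this identity is $H(sy)y=0$. Consequently
\[
\frac{d^2}{ds^2}\psi(sy)=-|y|^2\qquad\text{near }s=0.
\]
By (F1), $y\cdot\xi_0=c\cdot\Theta_{k+1}\xi_0$ is Gaussian. As $c$ was arbitrary, $\Theta_{k+1}\xi_0$ is a Gaussian vector. If no nonzero projection of $\xi_0$ is Gaussian, then $y=0$ for all $c$, and so $\Theta_{k+1}=0$.
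\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scalar}]
Conditions (i) and (ii) are sufficient, as noted earlier. Under (iii), Beurling's theorem shows that $\cH_0$ is spanned by the $\xi_t$ with $t\le-l$. Then $X_1$ is an element of $\cH_0$ plus a multiple of $\xi_{1-l}$, which is centered and independent of $\cF_0$. So (iii) is sufficient.

Conversely, suppose that prediction is exact and that (i) and (ii) fail. By Theorem~\ref{thm:vector}, $\Theta$ is a Laurent polynomial, and it satisfies $\Theta(z)\Theta(1/z)=1$. Comparing extreme coefficients shows that $\Theta=\pm z^l$. Thus $a=\pm z^lo$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:varma}]
The process is regular. If prediction is exact, then $\Theta$ is a Laurent polynomial by Theorem~\ref{thm:vector}. Its determinant is unimodular on $\T$, so it equals $\pm z^l$. For large $N$, the rational function $z^Na$ agrees on $\T$ with $o\,z^N\Theta$, whose entries lie in $H^2$. The two therefore agree in the disc. It follows that $a$ has no pole in $0<|z|<1$, and that $\det a=\pm z^l\det o$ has no zero there.
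\end{proof}

Theorem~\ref{thm:sources} follows from Lemma~\ref{lem:reduce} and the next proposition, applied to $\cM_0$.

\begin{proposition}\label{prop:blocks}
Assume that the sources are independent, and let $\cM$ be a closed subspace with $z\cM\subset\cM$. Then $\cM$ is exact if and only if $\xi(\cM)$ is the orthogonal sum of a closed subspace of the span of the Gaussian sites and of lines spanned by matched blocks with pairwise disjoint supports.
\end{proposition}

\begin{proof}
Suppose that $\xi(\cM)$ has this form. The Gaussian sites, the individual supports of the blocks, and the remaining sites form independent groups. The conditional expectation of $\xi_\alpha$ given $\cF(\cM)$ can therefore be computed within the group of $\alpha$. It is a Gaussian regression in the first case, $\mu_\alpha M$ in the second, and $0$ in the third. Each of these lies in $\xi(\cM)$, so $\cM$ is exact.

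Conversely, let $\cM$ be exact, with projection $P$. The operator $D_u$ is now diagonal. Its entry at $\alpha=(k,i)$ is $h_\alpha(u_\alpha)$, where $h_\alpha=\psi_i''+1$. By (F1), $h_\alpha$ vanishes near $0$ exactly when $\alpha$ is Gaussian.

Join two distinct sites when $P_{\alpha\beta}\ne0$. Then $\cM$ is the orthogonal sum of the spaces $\cM_\Gamma=\cM\cap\ell^2(\Gamma)$ over the connected components $\Gamma$ of this graph. Lemma~\ref{lem:hess} gives
\begin{equation}\label{eq:equal}
h_\alpha(u_\alpha)=h_\beta(u_\beta)\qquad(\alpha,\beta\in\Gamma,\ u\in\cM,\ \|u\|<\delta).
\end{equation}
If $\Gamma$ is a single site, then $\cM_\Gamma$ is $0$ or the line of that site. Suppose that $\Gamma$ has at least two sites. Then each functional $u\mapsto u_\alpha$ with $\alpha\in\Gamma$ is nonzero on $\cM$, because the corresponding row of $P$ is nonzero. By \eqref{eq:equal}, if one site of $\Gamma$ is Gaussian, then all are. Assume that none is.

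If some $u\in\cM$ had $u_\beta=0$ and $u_\alpha\neq0$, then \eqref{eq:equal} applied to $su$ would make $h_\alpha$ vanish near $0$. So these functionals all have the same kernel. Hence $\cM_\Gamma=\R\mu$ for a unit vector $\mu$ with support $\Gamma$.

Suppose that $\Gamma$ contains distinct sites $\alpha=(k,i)$ and $\beta=(k',i)$ from one source. After exchanging them if necessary, $u_\alpha=cu_\beta$ on $\cM$ with $0<|c|\le1$. There are two cases.
\begin{itemize}
\item If $|c|<1$, then \eqref{eq:equal} gives $h_\alpha(s)=h_\alpha(cs)=h_\alpha(c^2s)=\cdots$ for small $s$. By continuity $h_\alpha$ vanishes near $0$, which is excluded.
\item If $|c|=1$, apply the relation to $z^r\mu\in\cM$. This gives $|\mu_{(k-r,i)}|=|\mu_{(k'-r,i)}|$ for all $r\ge0$. The nonzero value $|\mu_\alpha|$ is then repeated infinitely often, contradicting $\mu\in\ell^2$.
\end{itemize}
So $\Gamma$ has at most one site from each source.

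Finally, put $M=\xi(\mu)$. Exactness gives $\E[\xi_\alpha\mid\cF(\cM)]=\mu_\alpha M$ for $\alpha\in\Gamma$. Conditioning on $M$ shows that $M$ is a matched block.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wiener}]
Let $\xi(\cM)$ be the closed span of all the $Y_t$. Then $z\cM=\cM$. Viewed as a pair of functions on $\T$, every $u=(u^1,u^2)\in\cM$ satisfies $bu^1=au^2$ a.e.

Suppose that the regression of $S_0$ is linear. By stationarity, so are those of all $S_t$ and $Y_t-S_t$. Since $a$ and $b$ are nonzero a.e., these variables span $\xi(\ell^2)$. Thus $\cM$ is exact.

No site is orthogonal to $\cM$, and the relation $bu^1=au^2$ shows that no site belongs to $\cM$. If one source is non-Gaussian, Proposition~\ref{prop:blocks} therefore yields a matched block in $\xi(\cM)$ with one site from each source. The relation applied to this block gives $a=cz^lb$. It also identifies the block, up to sign and time shift, as the one in (ii).

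Conversely, (i) is clearly sufficient. Under (ii) we have $Y_t=b(B)(c\xi^1_{t-l}+\xi^2_t)$. Since $b\ne0$ a.e., the time shifts of the block span $\xi(\cM)$, and Proposition~\ref{prop:blocks} applies.
\end{proof}

\subsection{Finite mean}
Let $\cL$ be the $L^1$-closed span of all the $\xi_t$. The shift $B$ is an invertible isometry of $\cL$. For $Z\in\cL$ and a finite set $I\subset\Z$,
\[
\E[Z\mid\xi_t,\,t\in I]=\sum_{t\in I}Z[t]\,\xi_t,
\]
where each coefficient $Z\mapsto Z[t]$ is a continuous linear functional. This is clear for finite sums, and it extends by continuity. We write $\phi$ for the characteristic function of $\xi_0$ and $\psi$ for its logarithm, which is $C^1$ near $0$ with $\psi'(0)=0$.

\begin{proof}[Proof of Theorem~\ref{thm:heavy}]
\emph{Step 1: reduction to $a=a_-$.} Put $Y=a_-(B)\xi$. We claim that $\cH_t$ is the closed span of the $Y_s$ with $s\le t-l$.

The factor $a_+$ does not change past spans, because $a_+$ and $1/a_+$ are absolutely convergent power series. To treat $p$, let $W$ be a complex linear process in $\xi$ with summable coefficients, and let $U_t=W_t-\lambda W_{t-1}$ with $|\lambda|=1$. Then
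\[
\frac1N\sum_{r=1}^N\sum_{j=0}^{r-1}\lambda^jU_{-j}=W_0-\frac1N\sum_{r=1}^N\lambda^rW_{-r}.
\]
Splitting the noise into a bounded centered part and a part of small $L^1$ norm shows that $N^{-1}\sum_{r=1}^N\lambda^r\xi_{-r}\to0$ in $L^1$. By summability, the same holds with $W$ in place of $\xi$. So $U$ and $W$ have the same complex past spans. Applying this to each zero of $p$ and taking real parts proves the claim.

Exactness says that conditioning on $\sigma(\cH_0)$ maps $\cH_1$ into $\cH_0$. We may therefore assume that $X=Y$. Conditions (i) and (ii) are now clearly sufficient. In Steps 2 and 3 we assume that prediction is exact and that $\xi_0$ is not Gaussian.

\medskip
\emph{Step 2: a Fredholm argument.} Let $\cL_\le$ and $\cL_>$ be the closed spans of the $\xi_t$ with $t\le0$ and with $t>0$. Conditioning on $(\xi_t)_{t\le0}$ defines a bounded projection $Q$ of $\cL$ onto $\cL_\le$, with kernel $\cL_>$.

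The operator $G=a_-(B)$ is an automorphism of $\cL$, with $G\cL_>=\cL_>$ and $G\cL_\le=\cH_0$. Hence $J=GQG^{-1}$ is the projection onto $\cH_0$ along $\cL_>$. In particular $Z=JQZ$ for $Z\in\cH_0$, so $Q$ is injective on $\cH_0$. For $V\in\cL_\le$ we have
\[
JV=V+RV,\qquad RV=(I-Q)GQG^{-1}V\in\cL_>.
\]
The operator $(I-Q)B^{-r}Q$ has rank at most $r$ for $r\ge0$, and the coefficients of $a_-$ are summable. So $(I-Q)GQ$ is a norm limit of finite-rank operators, and $R$ is compact.

Let $\Pi=\E[\,\cdot\mid\cF_0]$. By exactness, stationarity and the tower property, $\Pi\cH_t\subset\cH_0$ for every $t$. These spaces have dense union in $\cL$, so $\Pi\cL\subset\cH_0$. For $V\in\cL_\le$,
\[
Q\Pi V=Q\Pi(JV-RV)=V-Q\Pi RV.
\]
Thus $Q\Pi$, as an operator on $\cL_\le$, is the identity minus a compact operator.

This operator is injective. If $Q\Pi V=0$, then $\Pi V=0$. The variable $V+RV$ is $\cF_0$-measurable, and $V$ and $RV$ are independent. Therefore
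\[
\E\bigl[Ve^{isV}\bigr]\,\E\bigl[e^{isRV}\bigr]=0\qquad(s\in\R).
\]
The characteristic function of $V$ then has derivative zero near $0$, which forces $V=0$.

By the Fredholm alternative, $Q\Pi$ maps $\cL_\le$ onto itself. Choose $V\in\cL_\le$ with $Q\Pi V=Q\Pi\xi_1$. Since $Q$ is injective on $\cH_0$,
\begin{equation}\label{eq:key}
\E[\xi_1-V\mid\cF_0]=0.
\end{equation}

\medskip
\emph{Step 3: the form of $a_-$.} For $j\ge0$ put $\kappa_j=(R\xi_{-j})[1]$ and $v_j=V[-j]$. For distinct $j,k\ge0$, consider
\[
U=J(x\xi_{-j}+y\xi_{-k})=x\xi_{-j}+y\xi_{-k}+(\kappa_jx+\kappa_ky)\xi_1+U'.
\]
Here $U\in\cH_0$, and $U'$ lies in the closed span of the $\xi_t$ with $t\ge2$. By \eqref{eq:key}, $\E[(\xi_1-V)e^{iU}]=0$. For small $x$ and $y$ we may divide by $\E e^{iU}$, and independence gives
\[
\psi'(\kappa_jx+\kappa_ky)=v_j\psi'(x)+v_k\psi'(y).
\]
Setting $y=0$ and then $x=0$ shows that the right side is $\psi'(\kappa_jx)+\psi'(\kappa_ky)$. If $\kappa_j\kappa_k\ne0$, the continuous function $\psi'$ is thus additive near $0$, and hence linear near $0$. By (F1), $\xi_0$ would be Gaussian.

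So there are $m\ge1$ and $\rho\in\R$ with $\kappa_{m-1}=\rho$ and all other $\kappa_j=0$. Every $Z\in\cH_0$ equals $QZ+RQZ$, and therefore
\[
Z[1]=\rho\,Z[1-m].
\]
Write $a_-=\sum_rc_rz^{-r}$, with $c_0=1$ and $c_r=0$ for $r<0$. Taking $Z=Y_{1-r}$ gives $c_r=\rho c_{r-m}$ for $r\ge1$. Summability forces $|\rho|<1$, and $a_-=(1-\rho z^{-m})^{-1}$. If $\rho=0$, we are in case (ii).

\medskip
\emph{Step 4: the fixed-point equation.} It remains to show that, for $a_-=(1-\rho z^{-m})^{-1}$ with $0<|\rho|<1$, prediction is exact if and only if $\xi_0$ is $\rho$-semistable.

We have $Y_t=\rho Y_{t+m}+\xi_t$. The space $\cH_0$ is spanned by the independent variables $Y_0,\dots,Y_{1-m}$ and $\xi_t$, $t\le-m$. The pair $(Y_1,Y_{1-m})$ is independent of all the other generators. So $\E[Y_1\mid\cF_0]=\E[Y_1\mid Y_{1-m}]$. Conditioning on $Y_{1-m}$ maps $\cH_0$ onto $\R Y_{1-m}$, so exactness means that
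\[
\E[Y_1\mid Y_{1-m}]=\kappa Y_{1-m}\qquad\text{for some }\kappa\in\R.
\]
Let $\chi$ be the characteristic function of $Y_0$. The equation $Y_{1-m}=\rho Y_1+\xi_{1-m}$ and the regression condition read, respectively,
\begin{equation}\label{eq:fp}
\chi(s)=\chi(\rho s)\phi(s),\qquad\chi'(\rho s)\phi(s)=\kappa\chi'(s)\qquad(s\in\R).
\end{equation}

Assume \eqref{eq:fp}. Let $(-s_0,s_0)$ be the largest interval on which $\chi\ne0$, and let $\Psi=\log\chi$ there. Dividing the two equations gives $\Psi'(\rho s)=\kappa\Psi'(s)$. Hence $\Psi(\rho s)=\gamma\Psi(s)$ with $\gamma=\rho\kappa$.

Since $Y_0$ is not constant, $\operatorname{Re}\Psi<0$ on a punctured neighborhood of $0$, and so $\gamma>0$. Since $\Psi(\rho^rs)\to0$ as $r\to\infty$, we also have $\gamma<1$. If $s_0$ were finite, $\Psi(s)=\Psi(\rho s)/\gamma$ would stay bounded as $s\uparrow s_0$, contradicting $\chi(s_0)=0$. Thus $s_0=\infty$, and $\phi=e^{(1-\gamma)\Psi}$ is $\rho$-semistable.

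Conversely, if $\phi=e^\psi$ with $\psi(\rho s)=\gamma\psi(s)$, then $\chi(s)=\prod_{r\ge0}\phi(\rho^rs)=e^{\psi(s)/(1-\gamma)}$. This satisfies \eqref{eq:fp} with $\kappa=\gamma/\rho$.
\end{proof}

\subsection{The Kalman filter}
Let $e_t$ be the error of the best linear estimate of $x_t$ from $y_0,\dots,y_{t-1}$, with $e_0=x_0$. Let $Z_t=x_t-\hat x_t$, and let $\eta_t$ now denote the unnormalized innovation. The Kalman recursion \cite{Kalman} is
\begin{equation}\label{eq:rec}
\eta_t=Ce_t+v_t,\qquad Z_t=e_t-K_t\eta_t,\qquad e_{t+1}=AZ_t+w_t.
\end{equation}
Here $K_t=\Lambda_tC^\top(C\Lambda_tC^\top+\Sigma_t)^{-1}$, with $\Lambda_t=\Cov(e_t)$ and $\Sigma_t=\Cov(v_t)$. The vectors $\eta_{\le t}=(\eta_0,\dots,\eta_t)$ and $(y_0,\dots,y_t)$ are linear functions of each other.

If $\Lambda_t$ is positive definite, then so is
\[
\Cov(Z_t)=(I-K_tC)\Lambda_t=(\Lambda_t^{-1}+C^\top\Sigma_t^{-1}C)^{-1}.
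\]
As $A$ is invertible, $\Lambda_{t+1}$ is then positive definite too. By induction, $I-K_tC$ is invertible and $K_t$ is injective for every $t$.

Call two random vectors \emph{locally independent} if their joint characteristic function factorizes near the origin. The next lemma recovers, in this local form, the exactness condition of \cite{JM}.

\begin{lemma}\label{lem:upgrade}
Under the hypotheses of Theorem~\ref{thm:kalman}, $Z_s$ and $\eta_{\le s}$ are locally independent for every $s\le T-\nu$.
\end{lemma}

\begin{proof}
Iterating \eqref{eq:rec} from time $s$ gives
\[
Z_T=\Phi Z_s+N,\qquad(\eta_{s+1},\dots,\eta_T)=OZ_s+N',
\]
where $(N,N')$ is independent of $(Z_s,\eta_{\le s})$. The matrix $\Phi$ is a product of the matrices $(I-K_tC)A$, so it is invertible.

The matrix $O$ is injective. To see this, run the recursion from $Z_s=x$ with zero noise. If all the innovations vanish, then $Z_{s+j}=A^jx$ and $CA^jx=0$ for $1\le j\le T-s$. Since $T-s\ge\nu$, observability gives $Ax=0$, and so $x=0$.

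Let $\Psi$ and $\Xi$ be the log-characteristic functions of $(Z_s,\eta_{\le s})$ and $(N,N')$. Near the origin, the log-characteristic function of $(Z_T,\eta_{\le s},(\eta_{s+1},\dots,\eta_T))$ is
\[
(p,\tau,r)\longmapsto\Psi(\Phi^\top p+O^\top r,\tau)+\Xi(p,r).
\]
The hypothesis $\E[Z_T\mid\eta_{\le T}]=0$ implies that its gradient in $p$ vanishes at $p=0$. Writing $\nabla_1$ for the gradient in the first argument, we get
\[
\Phi\,\nabla_1\Psi(O^\top r,\tau)=-\nabla_1\Xi(0,r).
\]
The right side does not depend on $\tau$. Since $\Phi$ is invertible and $O^\top$ is onto, $\nabla_1\Psi(p,\tau)$ does not depend on $\tau$ near the origin. Hence $\Psi(p,\tau)=\Psi(p,0)+\Psi(0,\tau)$ there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kalman}]
Fix $s\le T-\nu$ and write $K=K_s$. We first apply the usual Darmois--Skitovich differentiation to one update. Let $\psi_e$ and $\psi_v$ be the log-characteristic functions of the independent vectors $e_s$ and $v_s$. By \eqref{eq:rec}, the log-characteristic function of $(Z_s,\eta_s)$ at $(p,\tau)$ is
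\[
\psi_e(r)+\psi_v(q),\qquad q=\tau-K^\top p,\quad r=p+C^\top q.
\]
By Lemma~\ref{lem:upgrade}, its mixed second derivative in $p$ and $\tau$ vanishes near the origin:
\[
(I-KC)\,\nabla^2\psi_e(r)\,C^\top=K\,\nabla^2\psi_v(q).
\]
The linear map $(p,\tau)\mapsto(r,q)$ is invertible. So $r$ and $q$ vary independently, and both sides are constant. Since $I-KC$ is invertible and $K$ is injective, $\nabla^2\psi_e(r)C^\top$ and $\nabla^2\psi_v(q)$ are constant near $0$. By (F1), $Ce_s$ and $v_s$ are Gaussian. They are independent, so $\eta_s$ is Gaussian as well.

Next, $\eta_{s+1}=CAZ_s+Cw_s+v_{s+1}$, where $(w_s,v_{s+1})$ is independent of $(Z_s,\eta_{\le s})$. Lemma~\ref{lem:upgrade} therefore makes $\eta_{s+1}$ locally independent of $\eta_{\le s}$. By induction, the log-characteristic function of $\eta_{\le T-\nu}$ is a quadratic form near $0$. By (F1), $(y_0,\dots,y_{T-\nu})$ is jointly Gaussian.

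This vector is a sum of independent linear images of $x_0$, of the $w_s$ and of the $v_s$. By (F2), each image is Gaussian. The image of $x_0$ contains the entries $CA^jx_0$ for $0\le j\le T-\nu$. The image of $w_s$ contains the entries $CA^jw_s$ for $0\le j\le T-\nu-s-1$. By observability, the first map is injective because $T\ge2\nu$, and the second is injective when $s\le T-2\nu$. Hence $x_0$ and $w_0,\dots,w_{T-2\nu}$ are Gaussian.
\end{proof}

\end{document}
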